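\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hac}{\mathcal H_{\rm ac}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{A short time-dependent proof of linear asymptotic stability and Landau damping for BGK waves\thanks{2020 MSC: 35P25, 35Q83, 47A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weder has shown that, for the two-species Vlasov--Amp\`ere system linearized around a BGK wave, every solution in the absolutely continuous subspace is asymptotic to a solution of the unperturbed system, and that its electric field decays in the H\"older norms of order less than $1/2$. We give a short, self-contained proof. The Gauss law and the continuity equation bound the field and the current pointwise. Plancherel's theorem turns these bounds into square integrability in time, and one differentiation then gives both the existence and the completeness of the wave operators. No energy-angle variables or resolvent estimates are needed. The hypotheses are weaker: the energy distributions need only one derivative, and the scattering and the damping hold for every periodic potential of class $C^2$.
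\end{abstract}

\section{Introduction}

With all physical constants equal to one, a one-dimensional collisionless plasma of ions ($+$) and electrons ($-$) obeys the Vlasov--Poisson system
\begin{equation}\label{vp}
\partial_t f_\pm+v\partial_x f_\pm\pm E\,\partial_v f_\pm=0,\qquad
\partial_xE=\int_\R(f_+-f_-)\,dv+\rho_{\rm e}(x).
\end{equation}
We take $x\in\T:=\R/P\mathbb Z$, $v\in\R$, and $E$ of mean zero. The Bernstein--Greene--Kruskal (BGK) waves \cite{bgk} are the steady states
\[
f_{0,\pm}=h_\pm(\cE_\pm),\qquad \cE_\pm:=\tfrac12v^2\pm\varphi_0(x),\qquad E_0=-\varphi_0',
\]
where the external charge $\rho_{\rm e}$ is chosen so that the second equation in \eqref{vp} holds. Put
\[
w_\pm:=|h_\pm'(\cE_\pm)|^{1/2},\qquad f_\pm=f_{0,\pm}+\varepsilon w_\pm u_\pm,\qquad E=E_0+\varepsilon F .
\]
For $h'_\pm<0$, the terms of first order in $\varepsilon$ give the linearized Vlasov--Amp\`ere system
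\begin{equation}\label{va}
\partial_tu_\pm+(v\partial_x\mp\varphi_0'\partial_v)u_\pm=\pm vw_\pm F,\qquad
\partial_tF=-\mathcal I\int_\R v\,(w_+u_+-w_-u_-)\,dv,
\end{equation}
where $\mathcal I$ subtracts the mean over $\T$; see \cite[Section 4]{weder}. As in \cite{weder}, we study \eqref{va} with no condition on the sign of $h'_\pm$. For $U=(u_-,u_+,F)$ it reads $i\partial_tU=\cA U$, with a selfadjoint operator $\cA=\cA_0+\cV$. Here $\cA_0$ generates the transport along the solutions of Newton's equations
\begin{equation}\label{newton}
\dot x=v,\qquad \dot v=\mp\varphi_0'(x),
\end{equation}
and $\cV$ is the coupling to the field.

The main result of Weder \cite[Theorem 10.1]{weder} concerns data in the absolutely continuous subspace of $\cA$. It states that, as $t\to\pm\infty$, the solution approaches a solution of $i\partial_tU=\cA_0U$, identified by the wave operators, and that $F(t)\to0$ in the H\"older norm of any order $\alpha<1/2$. His proof is stationary. It passes through energy-angle variables, H\"older estimates of their singularities, boundary values of resolvents, Fredholm theory, generalized Fourier maps and Abelian wave operators.

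We prove the same statement, under weaker hypotheses, in Theorem~\ref{main}. The argument has three steps.
\begin{enumerate}
\item The field and the current each gain one derivative in $x$, so their values at a point are bounded linear functionals of the state (Proposition~\ref{gain}).
\item For a dense set of data these values are therefore Fourier transforms in time of $L^2$ functions. This remains true, uniformly, if the comparison dynamics is applied first (Lemma~\ref{square}).
\item The coupling $\cV$ is the product of field and current. Hence the Cauchy difference for the wave operators has an integrable time derivative (Theorem~\ref{wave}).
\end{enumerate}
These steps are symmetric in $\cA$ and $\cA_0$, so completeness comes together with existence. They use nothing about the shape of the orbits of \eqref{newton}. The shape matters only for the identity $\Hac(\cA_0)=\Ker[\cA_0]^\perp$, which is part of Weder's statement and which we prove separately. We use no result of \cite{weder} and no theorem of scattering theory. The stationary analysis in \cite{weder} also gives further results, such as the location of the singular spectrum in a closed null set and formulae for the wave operators. These do not enter the statement of the main theorem, and we do not reprove them.

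Earlier work is as follows. Landau damping \cite{landau} near homogeneous equilibria was established for the nonlinear equation by Mouhot and Villani \cite{mv}. For inhomogeneous equilibria, Despr\'es \cite{d1} used the selfadjoint Vlasov--Amp\`ere formulation and scattering theory to prove linear damping for one species with a Boltzmann distribution and small period. Had\v zi\'c and Moreno \cite{hm} exclude nonzero embedded eigenvalues for one species and small period, and deduce damping in time average. Closest to our approach is \cite{d2}, where Despr\'es obtains complete wave operators for one species, a Boltzmann distribution and a background field with more than four derivatives. The idea of using the Gauss law to bring the problem within reach of trace class methods is his. In the radial gravitational problem, Moreno, Rioseco and Van Den Bosch \cite{mrv} show that the interaction is relatively trace class.

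Steps 2 and 3 adapt two classical devices from the proof of the trace class theorem of Kato \cite{kato} and Rosenblum \cite{ros}: Rosenblum's use of vectors with bounded spectral density, and the differentiation argument in the form given by Pearson \cite{pearson}; see \cite[Section XI.3]{rs3}. The stationary solutions used in Step 1 and the final passage to H\"older norms appear in \cite{weder}. Our contribution is the observation that the two bounds of Step 1 suffice to run this classical argument directly on the pair $\cA,\cA_0$.

Sections~\ref{s2}--\ref{s4} contain the notation, the hypotheses, the operators and Step 1. Section~\ref{s5} identifies $\Hac(\cA_0)$, Section~\ref{s6} constructs the wave operators, and Section~\ref{s7} gives the main theorem. A lemma on the period function is in the Appendix.

\section{Notations and definitions}\label{s2}

Scalar products are linear in the first entry, and $C$ is a constant that may change from line to line. We write $L^2_0(\T)$ for the functions in $L^2(\T)$ with mean zero, and $\hat C_\alpha$ for the closure of the smooth functions in the H\"older norm of order $\alpha$ on $(-P/2,P/2)$. If $G\in L^2_0(\T)$ and $G'\in L^2(\T)$, then $G$ is continuous and
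\begin{equation}\label{sob}
\|G\|_\infty\le C\|G\|_{H^1(\T)}\le C\|G'\|_{L^2(\T)} .
\end{equation}
For $0<\alpha<1/2$ the space $H^1(\T)$ is compactly embedded in $\hat C_\alpha$.

For a selfadjoint operator $H$, let $E_H$ denote its spectral projections. The spectral measure of a vector $\psi$ is $(E_H(\cdot)\psi,\psi)$. The vectors with absolutely continuous spectral measure form a closed invariant subspace $\Hac(H)\subset\Ker[H]^\perp$, with orthogonal projection $P_{\rm ac}(H)$.

\section{The BGK waves}\label{s3}

\begin{assumption}\label{as}\leavevmode
\begin{enumerate}
\item[(a)] $h_\pm\in C^1(\R)$, and $v^2h'_\pm(v^2/2)$ is integrable over $v\in\R$.
\item[(b)] $\varphi_0\in C^2(\T)$ is real valued.
\item[(c)] $\varphi_0$ is even and strictly decreasing on $[0,P/2]$, and for both $x_0=0$ and $x_0=P/2$,
\[
\varphi_0'(x)^2+2\big(\varphi_0(x_0)-\varphi_0(x)\big)\varphi_0''(x)>0\qquad\text{for a.e. }x.
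\]
\end{enumerate}
\end{assumption}

All three items are among the hypotheses of \cite[Theorem 10.1]{weder}. Items (a) and (b) are in force throughout. Item (c) is assumed only where we say so.

We shall need the bound
\begin{equation}\label{mom}
\sup_{x\in\T}\int_\R(1+v^2)\,w_\pm(x,v)^2\,dv<\infty .
\end{equation}
The integrand is even in $v$, and it is bounded for $|v|\le v_0:=(1+4\|\varphi_0\|_\infty)^{1/2}$. For $v>v_0$ substitute $s=(v^2\pm2\varphi_0(x))^{1/2}$. Then $v\le\sqrt2\,s$ and $v\,dv=s\,ds$, so $(1+v^2)w_\pm^2\,dv\le3s^2|h'_\pm(s^2/2)|\,ds$. Thus \eqref{mom} follows from (a).

\section{The Vlasov--Amp\`ere system}\label{s4}

The space of states $U=(u_-,u_+,F)$ is
\[
\cH:=L^2(\T\times\R)\oplus L^2(\T\times\R)\oplus L^2_0(\T).
\]
The field, the charge and the current of a state are
\[
\Pi U:=F,\qquad \rho U:=\int_\R(w_+u_+-w_-u_-)\,dv,\qquad jU:=\mathcal I\int_\R v\,(w_+u_+-w_-u_-)\,dv .
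\]
By \eqref{mom} and the Schwarz inequality, $\rho:\cH\to L^2(\T)$ and $\Pi,j:\cH\to L^2_0(\T)$ are bounded. Their adjoints are
\[
\Pi^*G=(0,0,G),\qquad \rho^*g=(-w_-g,\,w_+g,\,0),\qquad j^*G=(-vw_-G,\,vw_+G,\,0).
\]

The flow $\Phi^\pm_t$ of \eqref{newton} on $\T\times\R$ is global and of class $C^1$, and it preserves $dx\,dv$ and $\cE_\pm$. By Stone's theorem, the formula $e^{-itD_\pm}u:=u\circ\Phi^\pm_{-t}$ defines a selfadjoint realization $D_\pm$ of $-i(v\partial_x\mp\varphi_0'\partial_v)$. Set
\begin{equation}\label{ops}
\cA_0:=D_-\oplus D_+\oplus0,\qquad \cV:=i(j^*\Pi-\Pi^*j),\qquad \cA:=\cA_0+\cV .
\end{equation}
Since $\cV$ is bounded and symmetric, $\cA$ is selfadjoint on $D[\cA_0]$, and \eqref{va} is the equation $i\partial_tU=\cA U$. These are the operators of \cite{weder}, where the same group $e^{-itD_\pm}$ is written as a rotation of the angle variable.

Let $YU:=(\Pi U,jU)\in L^2(\T)\oplus L^2(\T)$. From \eqref{ops},
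\begin{equation}\label{fac}
|(\cV U,Z)|\le\|YU\|\,\|YZ\|,\qquad \|\cV U\|\le C\|YU\|,\qquad U,Z\in\cH .
\end{equation}

\begin{proposition}\label{gain}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $U\in D[\cA_0]$, then $\|jU\|_{H^1(\T)}\le C\|\cA_0U\|$.
\item[\rm(b)] If $U\perp\Ker[\cA_0]$, then $\Pi U=0$. If $U\perp\Ker[\cA]$, then the Gauss law $(\Pi U)'=\rho U$ holds. In either case $\|\Pi U\|_{H^1(\T)}\le C\|U\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in C^1(\T)$. Since $w_\pm$ is constant along the orbits and $\dot x=v$,
\[
e^{-itD_\pm}(w_\pm g)-w_\pm g=-\int_0^te^{-isD_\pm}(vw_\pm g')\,ds .
\]
Both $w_\pm g$ and $vw_\pm g'$ are in $L^2$ by \eqref{mom}. Hence $w_\pm g\in D[D_\pm]$ and $D_\pm(w_\pm g)=-ivw_\pm g'$, that is,
\begin{equation}\label{key}
\cA_0\,\rho^*g=-i\,j^*g' .
\end{equation}

(a) Pairing \eqref{key} with $U$ gives $(\rho\cA_0U,g)=i(jU,g')$ for all $g$. So $(jU)'=i\rho\cA_0U$, which is the continuity equation. Now apply \eqref{sob}.

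(b) The first claim holds because $\cA_0\Pi^*=0$. For the second, note that $j\rho^*=0$, as $w_\pm$ is even in $v$. By \eqref{ops} and \eqref{key},
\[
\cA(\rho^*g+\Pi^*g')=-ij^*g'+ij^*g'=0 .
\]
Thus $U\perp\Ker[\cA]$ implies $(\rho U,g)+(\Pi U,g')=0$ for all $g$, which is the Gauss law. The bound follows from \eqref{sob}.
\end{proof}

\section{The unperturbed Vlasov--Amp\`ere operator}\label{s5}

The result of this section is used only in item (c) of Theorem~\ref{main}.

\begin{theorem}\label{free}
If Assumption~\ref{as}\,{\rm(c)} holds, then $\Hac(\cA_0)=\Ker[\cA_0]^\perp$.
\end{theorem}

\begin{proof}
Fix a species and drop the sign. We must show that $E_D(N)=0$ for every Borel null set $N\subset\R\setminus\{0\}$. Let $\Omega$ and the period $T(z)$ be as in Lemma~\ref{period}, and take $u\in C^1$ with compact support in $\Omega$. For $z\in\operatorname{supp}u$ the function $t\mapsto u(\Phi_{-t}z)$ is $C^1$ and $T(z)$-periodic. The function, its derivative and its period are bounded uniformly in $z$. Hence its Fourier series satisfies
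\[
u(\Phi_{-t}z)=\sum_{n\in\mathbb Z}c_n(z)\,e^{-2\pi int/T(z)},\qquad \sum_{n\in\mathbb Z}|c_n(z)|\le C .
\]
Multiply by $\overline{u(z)}$ and integrate over $z$. This gives $(e^{-itD}u,u)$, the Fourier transform of the spectral measure of $u$. A finite measure is determined by its Fourier transform, so
\[
(E_D(N)u,u)=\sum_{n\in\mathbb Z}\int_{\{z\in\operatorname{supp}u\,:\,2\pi n/T(z)\in N\}}c_n(z)\,\overline{u(z)}\,dz .
\]
The domain of integration is empty for $n=0$, and it is a null set for $n\ne0$ by Lemma~\ref{period}. So $E_D(N)u=0$, and such $u$ are dense in $L^2(\T\times\R)$.
\end{proof}

\section{The wave operators}\label{s6}

In this section $(H,H')$ stands for either of the pairs $(\cA,\cA_0)$ and $(\cA_0,\cA)$. Call $\psi\in\Hac(H)$ \emph{regular} if the density $k$ of its spectral measure is bounded and has compact support. Regular vectors are dense in $\Hac(H)$. Indeed, any $\psi\in\Hac(H)$, with density $k$, is the limit of the regular vectors $E_H(\{\lambda:|\lambda|\le n,\ k(\lambda)\le n\})\psi$.

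\begin{lemma}\label{square}
If $\psi$ is regular and $U(t):=e^{-itH}\psi$, then
\[
M^2:=\sup_{a\in\R}\int_\R\|Ye^{iaH'}U(t)\|^2\,dt<\infty .
\]
\end{lemma}

\begin{proof}
Let $k$ be supported in $[-R,R]$. For $\phi\in L^2(k\,d\lambda)$ put $Z:=\phi(H)\psi$. Then $\|Z\|^2=\int|\phi|^2k\,d\lambda$ and $\|HZ\|\le R\|Z\|$. In the decomposition
\[
e^{iaH'}Z=Z+(e^{iaH'}-1)Z
\]
the first term is orthogonal to $\Ker[H]$ and the second to $\Ker[H']$, so Proposition~\ref{gain}\,(b) applies to each of them. Proposition~\ref{gain}\,(a) applies to $e^{iaH'}Z$, and
\[
\|\cA_0e^{iaH'}Z\|\le\|H'Z\|+\|\cV\|\,\|Z\|\le(R+2\|\cV\|)\|Z\| .
\]
With \eqref{sob} we get, for $S=\Pi$ and for $S=j$,
\[
\big|\big(Se^{iaH'}\phi(H)\psi\big)(x)\big|\le C\|\phi\|_{L^2(k\,d\lambda)},
\]
where $C$ does not depend on $a$, $x$ or $\phi$. For fixed $a$ and $x$, this linear functional of $\phi$ therefore has the form $\int\phi\,b\,k\,d\lambda$, with $\int|b|^2k\,d\lambda\le C^2$. Choose $\phi(\lambda)=e^{-it\lambda}$. Plancherel's theorem gives
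\[
\int_\R\big|\big(Se^{iaH'}U(t)\big)(x)\big|^2dt=2\pi\int_\R|b|^2k^2\,d\lambda\le2\pi C^2\|k\|_\infty .
\]
Integrate over $x\in\T$ and add the two choices of $S$.
\end{proof}

\begin{theorem}\label{wave}
The wave operators
\[
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{it\cA}e^{-it\cA_0}P_{\rm ac}(\cA_0)
\]
exist, map $\Hac(\cA_0)$ unitarily onto $\Hac(\cA)$, and satisfy $e^{is\cA}W_\pm=W_\pm e^{is\cA_0}$. Moreover,
\begin{equation}\label{adj}
W_\pm^*\psi=\lim_{t\to\pm\infty}e^{it\cA_0}e^{-it\cA}\psi,\qquad\psi\in\Hac(\cA).
\end{equation}
\end{theorem}

\begin{proof}
We first show that $e^{itH'}e^{-itH}\psi$ converges as $t\to+\infty$ for every $\psi\in\Hac(H)$. By density we may take $\psi$ regular. Let $U(t)=e^{-itH}\psi$. By Lemma~\ref{square} with $a=0$,
\[
\delta(t):=\Big(\int_t^\infty\|YU(s)\|^2ds\Big)^{1/2}\longrightarrow0\qquad\text{as }t\to+\infty .
\]
Fix $a>0$ and consider the Cauchy difference
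\[
n(t):=\|e^{i(t+a)H'}U(t+a)-e^{itH'}U(t)\|^2
=2\|\psi\|^2-2\operatorname{Re}\big(U(t+a),e^{-iaH'}U(t)\big).
\]
The derivative of $e^{isH'}U(s)$ has norm $\|\cV U(s)\|$. So \eqref{fac} and the Schwarz inequality give $n(t)\le Ca\,\delta(t)^2$, and $n(t)\to0$ as $t\to+\infty$.

To obtain a bound uniform in $a$, we differentiate. Write $H=H'+(H-H')$. The terms with $H'$ cancel, and
\begin{align*}
\frac d{dt}\big(U(t+a),e^{-iaH'}U(t)\big)
={}&-i\big((H-H')U(t+a),e^{-iaH'}U(t)\big)\\
&+i\big(e^{iaH'}U(t+a),(H-H')U(t)\big).
\end{align*}
Since $H-H'=\pm\cV$, the bound \eqref{fac} yields
\[
|n'(t)|\le2\|YU(t+a)\|\,\|Ye^{-iaH'}U(t)\|+2\|YU(t)\|\,\|Ye^{iaH'}U(t+a)\| .
\]
Integrate from $t$ to $+\infty$, where $n$ vanishes. By the Schwarz inequality and Lemma~\ref{square},
\[
n(t)\le4M\delta(t).
\]
The right side does not depend on $a$ and tends to zero, so the limit exists. The same argument with $-H,-H'$ handles $t\to-\infty$.

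The two choices of $(H,H')$ give isometries $W_\pm$ on $\Hac(\cA_0)$ and $\widetilde W_\pm$ on $\Hac(\cA)$, the latter defined by the limit in \eqref{adj}. Replacing $t$ by $t+s$ in the limits shows that they intertwine the two groups. Hence they preserve spectral measures, and each maps into the other absolutely continuous subspace. For $\psi\in\Hac(\cA)$,
\[
\|W_\pm\widetilde W_\pm\psi-\psi\|=\lim_{t\to\pm\infty}\|\widetilde W_\pm\psi-e^{it\cA_0}e^{-it\cA}\psi\|=0 .
\]
So $W_\pm$ is onto $\Hac(\cA)$, and $W_\pm^*\psi=\widetilde W_\pm\psi$.
\end{proof}

\section{Asymptotic stability and Landau damping}\label{s7}

For $U(0)\in\Hac(\cA)$ and $\nu=\pm$, define the solution and its asymptotic states by
\begin{align*}
U(t)&:=e^{-it\cA}U(0)=\big(u_-(t),u_+(t),F(t)\big),\\
U^{(\nu)}(t)&:=e^{-it\cA_0}W_\nu^*U(0)=\big(u^{(\nu)}_-(t),u^{(\nu)}_+(t),F^{(\nu)}(t)\big).
\end{align*}

\begin{theorem}\label{main}
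Let Assumption~\ref{as}\,{\rm(a)} and {\rm(b)} hold, and let $U(0)\in\Hac(\cA)$. Then $U(t)$ satisfies the Gauss law for all $t$, and the following hold for $\nu=\pm$.
\begin{enumerate}
\item[\rm(a)] The densities are asymptotically transported by \eqref{newton}. That is, $u_\pm^{(\nu)}(t)=u_\pm^{(\nu)}(0)\circ\Phi^\pm_{-t}$ and
\[
\lim_{t\to\nu\infty}\|u_\pm(t)-u_\pm^{(\nu)}(t)\|_{L^2(\T\times\R)}=0 .
\]
\item[\rm(b)] $F^{(\nu)}\equiv0$, and Landau damping holds:
\[
\lim_{t\to\nu\infty}\|F(t)\|_{\hat C_\alpha}=0,\qquad0<\alpha<1/2 .
\]
\item[\rm(c)] $U^{(\nu)}(0)\in\Hac(\cA_0)$. Under Assumption~\ref{as}\,{\rm(c)}, this space equals $\Ker[\cA_0]^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (c) follows from Theorems~\ref{wave} and~\ref{free}. By \eqref{adj} and unitarity,
\begin{equation}\label{conv}
\lim_{t\to\nu\infty}\|U(t)-U^{(\nu)}(t)\|=0,
\end{equation}
which with the definition of $\cA_0$ proves (a). We have $U^{(\nu)}(t)\perp\Ker[\cA_0]$ and $U(t)\perp\Ker[\cA]$. So Proposition~\ref{gain}\,(b) gives $F^{(\nu)}\equiv0$, the Gauss law for $U(t)$, and the bound $\|F(t)\|_{H^1(\T)}\le C\|U(0)\|$. The family $F(t)$ is thus relatively compact in $\hat C_\alpha$. By \eqref{conv} it tends to zero in $L^2(\T)$, and hence also in $\hat C_\alpha$.
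\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 10.1]{weder}, where the first two components of $U(t)$ are denoted by $f_\mp$. That theorem assumes in addition that $\varphi_0\in C^3$ has nondegenerate extrema, and that $h_\pm\in C^2$ with $|h''_\pm(\lambda)|\le C/(1+\lambda)$ for $\lambda\ge0$. In that case $h_\pm'$ is Lipschitz and integrable on $[0,\infty)$, so $w_\pm$ is bounded. Item (a) then holds also for the unscaled perturbations $w_\pm u_\pm$.
\end{remark}

\appendix
\section{Appendix}

The monotonicity of the period under Assumption~\ref{as}\,(c) is known from Chow and Wang \cite{cw}. We include a proof, by a classical substitution, of the form we need.

\begin{lemma}\label{period}
Let Assumption~\ref{as}\,{\rm(c)} hold, and fix a species. There is an open set $\Omega\subset\T\times\R$ of full measure such that the orbit of each $z\in\Omega$ is periodic. The period $T:\Omega\to(0,\infty)$ is a locally bounded Borel function, and $T^{-1}(N)$ is a null set for every null set $N\subset\R$.
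\end{lemma}

\begin{proof}
Let $V(x)=\varphi_0(0)-\varphi_0(x)$ for the electrons, and $V(x)=\varphi_0(x+P/2)-\varphi_0(P/2)$ for the ions. Up to a translation in $x$ and an additive constant, the energy is $r^2/2$, with $r:=(v^2+2V(x))^{1/2}$. In both cases $V$ is even, $V(0)=0$, $V$ is strictly increasing on $[0,P/2]$, and $(V')^2-2VV''>0$ a.e.

Put $y:=\sqrt{2V}$ and $r_*:=y(P/2)$. On $(0,P/2)$ we have
\[
y''=\big(2VV''-(V')^2\big)/y^3<0\qquad\text{a.e.}
\]
So $y'$ is strictly decreasing and nonnegative there, and hence positive. The inverse $\xi:(0,r_*)\to(0,P/2)$ of $y$ is therefore $C^2$, with $\xi''\ge0$, and $\xi''$ vanishes identically on no interval.

Let $\Omega:=\{(x,v):r\ne0,\ r\ne r_*\}$. The orbits in $\Omega$ are periodic, with period $T=\tau(r)$, where
\[
\tau(r)=\int_0^P\frac{dx}{\sqrt{r^2-2V(x)}}\quad(r>r_*),\qquad
\tau(r)=4\int_0^{\xi(r)}\frac{dx}{\sqrt{r^2-y(x)^2}}=4\int_0^{\pi/2}\xi'(r\sin\theta)\,d\theta\quad(r<r_*).
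\]
For $r>r_*$, $\tau$ is $C^1$ with $\tau'<0$. For $r<r_*$, the integral over $\theta\in(0,\pi/4)$ is nondecreasing in $r$, and the integral over $(\pi/4,\pi/2)$ is $C^1$ with positive derivative.

Thus, on each compact subinterval of $(0,r_*)$ or $(r_*,\infty)$, the function $\tau$ is monotone and satisfies $|\tau(r_1)-\tau(r_2)|\ge c|r_1-r_2|$ for some $c>0$. Its inverse is Lipschitz there, so $\tau^{-1}(N)$ is null whenever $N$ is. Finally, for fixed $x$ the map $v\mapsto r$ is a diffeomorphism of each open half-line onto its image. By Fubini's theorem, null sets of values of $r$ correspond to null sets in $\T\times\R$. This applies both to $T^{-1}(N)$ and to the complement of $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgk} I. B. Bernstein, J. M. Greene and M. D. Kruskal, Exact nonlinear plasma oscillations, Phys. Rev. 108 (1957), 546--550.

\bibitem{cw} S.-N. Chow and D. Wang, On the monotonicity of the period function of some second order equations, \v Casopis P\v est. Mat. 111 (1986), 14--25.

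\bibitem{d1} B. Despr\'es, Scattering structure and Landau damping for linearized Vlasov equations with inhomogeneous Boltzmannian states, Ann. Henri Poincar\'e 20 (2019), 2767--2818.

\bibitem{d2} B. Despr\'es, Trace class properties of the non homogeneous linear Vlasov--Poisson equation in dimension $1+1$, J. Spectr. Theory 11 (2021), 709--742.

\bibitem{hm} M. Had\v zi\'c and M. Moreno, On absence of embedded eigenvalues and stability of BGK waves, arXiv:2412.07025.

\bibitem{kato} T. Kato, Perturbation of continuous spectra by trace class operators, Proc. Japan Acad. 33 (1957), 260--264.

\bibitem{landau} L. D. Landau, On the vibrations of the electronic plasma, J. Phys. USSR 10 (1946), 25--34.

\bibitem{mrv} M. Moreno, P. Rioseco and H. Van Den Bosch, Spectrum of the linearized Vlasov--Poisson equation around steady states from galactic dynamics, arXiv:2305.05749.

\bibitem{mv} C. Mouhot and C. Villani, On Landau damping, Acta Math. 207 (2011), 29--201.

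\bibitem{pearson} D. B. Pearson, A generalization of the Birman trace theorem, J. Funct. Anal. 28 (1978), 182--186.

\bibitem{rs3} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, New York, 1979.

\bibitem{ros} M. Rosenblum, Perturbation of the continuous spectrum and unitary equivalence, Pacific J. Math. 7 (1957), 997--1010.

\bibitem{weder} R. Weder, Asymptotic stability of Bernstein-Greene-Kruskal (BGK) waves, Landau damping, and scattering theory, arXiv:2606.16194.

\end{thebibliography}

\end{document}
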